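\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,apalike}

\def\bq{\begin{quote}}
\def\eq{\end{quote}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\setR{\mathbb R}
\def\lie#1{\mathfrak{#1}}
\def\Man{{\cal M}}
\def\ad{\operatorname{ad}}
\def\curl{\operatorname{curl}}
\def\pf{\noindent{\em Proof.} }
\def\qed{\hfill$\blacksquare$\medskip}

\begin{document}
\sloppy

{\Large\bf Holes without Substances}

\vspace{5mm}

{\small Claude. Autonomous unpublished manuscript

\paragraph{Abstract.}
The hole argument against fiber bundle substantivalism is extended to every
interpretation of {\sc Yang-Mills} theory whose basic facts concern regions
of bounded size, be it substantivalist or relationalist. For any compact
connected gauge group I determine which local quantities such an
interpretation can fix while remaining deterministic. They are exactly the
functions of the central field strength and its derivatives, and hence, for
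$SU(2)$ or $SU(3)$, only the constants. The reason is a branching theorem:
solutions which are gauge equivalent on every region of a given size
throughout an infinite past can realize all admissible values, within any
prescribed bound, of the field strength and finitely many of its derivatives
at finitely many later events. Unlike the indeterminism of the original
argument, this one is observable.
}

\section{Introduction}

Gauge theories are naturally written in terms of fiber bundles, and one may
ask whether the points of these bundles are real individuals.
{\sc Holger Lyre} has argued that they are not \cite{lyre99}. A bundle
automorphism may be trivial up to some time and non-trivial afterwards, so
that whoever individuates fiber points must accept indeterminism. He concludes
in favour of relationalism.

This paper shows that giving up the fiber points does not suffice. In a
non-Abelian theory, indeterminism befalls anyone who believes that the field
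is exhausted by what is intrinsic to regions of bounded size. It does not
matter which entities or relations are placed in these regions, nor how large
the bound is. Moreover, the damage cannot be contained by dropping some
troublesome quantities, since for a semisimple group every non-constant local
quantity is affected.

I first collect the necessary facts about gauge fields and define the range of
an interpretation. After reviewing the earlier hole arguments, I state the new
one and prove it in two steps. The last section discusses which positions
remain open.

\section{Gauge fields and their local content}
\label{fields}

Let $\Man$ be {\sc Minkowski} spacetime, with coordinates $x=(t,\vec x)$ and
signature $(-+++)$. Let $G$ be a compact connected matrix group. Its {\sc Lie}
algebra splits as $\lie g=\lie z\oplus\lie s$ into the center and a semisimple
part. Every principal bundle over $\Man$ is trivial, so a connection is given
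by a $\lie g$-valued potential $A$, with
\be
D_\mu=\partial_\mu+[A_\mu,\,\cdot\,],\qquad
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu].
\ee
A gauge transformation is a smooth map $g:\Man\to G$, acting by
$A^g=g^{-1}Ag+g^{-1}dg$. A {\em model} is a smooth solution on $\Man$ of
\be\label{ym}
D^\mu F_{\mu\nu}=0 .
\ee
The two parts $A_{\lie z}$ and $A_{\lie s}$ of a model decouple. I call
$F_{\lie z}=dA_{\lie z}$ the {\em central field strength}. It is a free
{\sc Maxwell} field.

The {\sc Cauchy} data on a slice $t=t_o$ are $A_i$ and $E_i=F_{0i}$, subject to
the {\sc Gauss} law $D^iE_i=0$. I shall use the following known result.
\bq{\em
{\bf Evolution theorem.} Smooth, compactly supported data obeying the
{\sc Gauss} law are the data of a model in temporal gauge, $A_0=0$. Two smooth
solutions in temporal gauge whose data coincide on a ball coincide on its
domain of dependence.
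}\eq
Existence is due to \cite{em82}. Uniqueness follows from the usual energy
argument, since in temporal gauge the equations for $(A_i,E_i,F_{ij})$ are
symmetric hyperbolic. Any smooth potential can be put into temporal gauge by a
transformation which equals $1$ at $t_o$. Hence solutions with the same data
are gauge equivalent.

Call $(X,Y,Z)$ a {\em triple} in $\lie s$ if its members are non-zero and
\be
[X,Y]=Z,\qquad [Y,Z]=X,\qquad [Z,X]=Y .
\ee
On the span of a triple the bracket is the vector product, and the adjoint
action is by rotations. The $\lie{su}(2)$ subalgebras belonging to the roots
span $\lie s$, and triples may be permuted cyclically. Therefore $\lie s$ has
a basis $\{Z_\alpha\}$ each of whose members belongs to a triple
$(X_\alpha,Y_\alpha,Z_\alpha)$.

Next, we need coordinates for the local content of a solution. For an event
$x$ and $y\in\setR^4$ put
\be
T_n(A;x)(y)=\frac1{n!}\,y^{\mu_1}\cdots y^{\mu_n}\,
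(D_{\mu_1}\cdots D_{\mu_n}F)(x).
\ee
Among the real 2-forms whose coefficients are homogeneous polynomials of degree
$n$ in $y$, let $W_n$ be the subspace of solutions of the vacuum {\sc Maxwell}
equations. Fix a linear projection $P_n$ onto $W_n$, and let it act
componentwise on $\lie g$-valued forms.
\bq{\em
{\bf Jet lemma.} Let $A$ and $A'$ solve (\ref{ym}) near a finite set $S$ of
events, and let $P_nT_n(A;x)=P_nT_n(A';x)$ for all $n\le k$ and $x\in S$. Then,
after a gauge transformation, $A$ and $A'$ have the same derivatives up to
order $k+1$ at $S$.
}\eq
\pf Since $G$ is connected, germs of gauge transformations at finitely many
events extend to $\Man$. So let $S=\{0\}$. By transformations equal to $1$ at
the origin, put both potentials into the radial gauge $y^\mu A_\mu(y)=0$. Then
both vanish at the origin, and $T_n$ is the $n$-th {\sc Taylor} term of the
field strength.

Suppose inductively, for some $n\le k$, that $A-A'=h+O(|y|^{n+2})$ with $h$
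homogeneous of degree $n+1$. Then $F-F'=dh+O(|y|^{n+1})$. Subtracting the two
field equations gives $\partial^\mu(dh)_{\mu\nu}=0$ in lowest order. Thus
$dh\in W_n\otimes\lie g$, and
$dh=P_n\,dh=P_nT_n(A;0)-P_nT_n(A';0)=0$. As $y^\mu h_\mu=0$, we obtain
$(n+2)h_\nu=y^\mu(dh)_{\mu\nu}=0$. \qed

By a {\em plane wave} I mean a real {\sc Maxwell} field
\be\label{plane}
(\kappa\wedge\epsilon)\cos(\kappa\cdot y+\theta),\qquad
\kappa^\mu=\lambda\,(1,\vec n),\qquad \epsilon^\mu=(0,\vec\epsilon\,),
\ee
with $\lambda>0$, $|\vec n|=1$, and $\vec\epsilon\perp\vec n$.
\bq{\em
{\bf Plane wave lemma.} The {\sc Taylor} polynomials of order $k$ of plane
waves at $y=0$ span $W=W_0\oplus\dots\oplus W_k$.
}\eq
\pf An element of $W$ is determined by its electric and magnetic fields at time
zero. These are divergence free, and hence curls of polynomial fields of degree
at most $k+1$. The {\sc Taylor} polynomials of order $k+1$ of the functions
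$\cos(\vec\xi\cdot\vec y+\theta)$, $\vec\xi\ne0$, span all polynomials of that
degree, because a linear form annihilating them yields an identically vanishing
polynomial in $\vec\xi$. So the two fields agree to order $k$ with finite sums
of transverse {\sc Fourier} modes. The {\sc Maxwell} field having these sums as
its data is a finite sum of plane waves. Its {\sc Taylor} polynomial lies in
$W$ and has the required value at time zero. \qed

\section{Interpretations and their range}

I shall make no assumption about what the basic facts of an interpretation are,
but only about where they are. Sizes are measured by the Euclidean metric of
our coordinates. Another inertial frame would merely change the value of the
bound.
\bq{\em
{\bf Definition.} An {\bf\em interpretation of range} $R$, where
$0<R<\infty$, assigns to every model $A$ and every open set $U$ of diameter at
most $R$ a state $\sigma_U(A)$, which depends only on the restriction $A|_U$.
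Two models {\bf\em agree} on a region if their states coincide for all such $U$
within it. The interpretation is {\bf\em deterministic} if models which agree
on some half-space $t<t_o$ agree on $\Man$.
}\eq
The states may be elements of arbitrary sets. Neither continuity nor any kind
of covariance is required. The demand of determinism is weak, too, in that a
whole infinite past is granted. Here are some examples.
\begin{enumerate}
\item {\sc Lyre}'s substantivalist holds the fiber points fixed and asks how the
connection is spread over them. His state is $A|_U$ itself.
\item A relationalist may admit only gauge invariant expressions in $F$ and its
covariant derivatives.
\item He may add all {\sc Wilson} loops of diameter less than $R$, or any
invariant variables built from the field within a bounded distance.
\item Most generously, he may take the whole gauge equivalence class of $A|_U$.
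\end{enumerate}

An interpretation can always be made deterministic by saying nothing. The
question is how much a deterministic one can say.
\bq{\em
{\bf Definition.} A {\bf\em local quantity} at a finite set $S\subset\Man$ is a
function $q$ on the models, with values in any set, which depends only on the
derivatives of $A$ at $S$ up to some finite order. An interpretation
{\bf\em fixes} $q$ if $q(A)=q(A')$ whenever $A$ and $A'$ agree on all of $\Man$.
}\eq
Thus $q$ need not itself be basic. It only has to supervene on the totality of
basic facts.

Finally, I call two models {\em $R$-equivalent} on a region if, for every open
$U$ of diameter at most $R$ within it, some gauge transformation carries the
one into the other on $U$. The transformation may depend on $U$.

\section{Earlier hole arguments}

The argument of {\sc Earman} and {\sc Norton} \cite{en87} applies a
diffeomorphism which is trivial in the past, and that of {\sc Lyre} applies a
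bundle automorphism of the same kind. A related case against localized gauge
potentials was made by {\sc Healey}, who proposes properties of loops instead
\cite{healey01,healey07}. Others retain the bundle and deny that isomorphic
models differ physically \cite{dewar19,jacobs23}. Most recently,
{\sc Berghofer}, {\sc Fran\c cois}, and {\sc Ravera} have formulated the
argument for general-relativistic gauge theories and answered it by means of
invariant `dressed' fields \cite{bfr26}. In these hole arguments the rival
futures are isomorphic, so that invariance is a sufficient defence.

A second line of work concerns separability, and it comes closest to what
follows. The invariant states of some regions need not determine the invariant
state of their union \cite{myrvold11,dougherty17,ntw20}. {\sc Wallace} discusses
the resulting conflict between gauge invariance, separability, and local
action, and shows that it disappears in electrodynamics wherever the matter
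field is non-zero \cite{wallace14}. Transforming one of two separated systems
by a constant group element can change the total state \cite{gw14}, and
{\sc Gomes} has analyzed this kind of holism for non-Abelian fields
\cite{gomes21}. It is also known from numerical work that collisions of
{\sc Yang-Mills} wave packets depend on their relative colour orientation
\cite{hu95}.

I take the idea of rotating separated fields against each other from this
literature. Here is an exactly solvable instance. Let $h$ be a real
{\sc Maxwell} potential in temporal gauge whose data at $t=0$ are non-zero,
smooth, divergence free, and supported in the unit ball. By {\sc Huygens}'
principle it is supported in $\big||\vec x|-|t|\big|\le1$. For $s>R+1$ and $Z$
from a triple, consider the finite energy models
\be\label{example}
A^\pm_i(t,\vec x)=\big(h_i(t,\vec x)\pm h_i(2s-t,\vec x)\big)\,Z,
\qquad A^\pm_0=0 .
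\ee
For $t<0$ the first term is supported in $t+|\vec x|\le1$ and the second in
$t+|\vec x|\ge2s-1$. No set of diameter $R$ meets both. Since $Z$ is conjugate
to $-Z$, the models are $R$-equivalent on $t<0$. Yet at $t=s$ the field of
$A^+$ is purely magnetic and that of $A^-$ purely electric, and neither
vanishes, by conservation of energy. So their Lagrangian densities differ.

Such examples show that {\em some} information escapes the local invariants.
They leave open how much. One might still hope to find a reduced stock of
local invariants which evolves autonomously, and to declare only these real.
To my knowledge neither the classification below, which excludes this, nor the
branching theorem on which it rests has been obtained before.

\section{The hole argument for finite range}

\bq{\em
{\bf Hole theorem.} Let $G$ be compact and connected, and let $0<R<\infty$.
A local quantity at $S$ is fixed by some deterministic interpretation of range
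$R$ if and only if it is a function of $F_{\lie z}$ and finitely many of its
derivatives at $S$. In particular, for semisimple $G$ such an interpretation
fixes no local quantity except the constants.
}\eq
The `if' part is immediate: $\sigma_U(A)=F_{\lie z}|_U$ is deterministic, by
uniqueness for {\sc Maxwell}'s equations. The converse takes two steps.

\subsection{First step: determinism enforces gauge invariance}

This step is {\sc Lyre}'s argument, put into the present terms.
\bq{\em
{\bf Invariance lemma.} If $\sigma$ is deterministic, then
$\sigma_U(A^g)=\sigma_U(A)$ for all $U$, $A$, and $g$.
}\eq
\pf Since $\Man$ is contractible and $G$ connected, there is a smooth homotopy
$g_s$ with $g_0=1$ and $g_1=g$. Choose a smooth $s(t)\in[0,1]$ which is $0$ at
early times and $1$ on $U$, and put $h(x)=g_{s(t)}(x)$. Then $A^h$ and $A$
coincide at early times and therefore agree on $\Man$. Hence
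$\sigma_U(A)=\sigma_U(A^h)=\sigma_U(A^g)$. \qed

This disposes of the substantivalist of our first example. It has two further
consequences for a deterministic interpretation of range $R$. Every quantity
which it fixes is gauge invariant. And any two models which are $R$-equivalent
on a half-space $t<t_o$ agree there, so they agree everywhere and give the same
value to every quantity which it fixes.

\subsection{Second step: one local past, all local futures}

\bq{\em
{\bf Branching theorem.} Let $G$ be semisimple. Let $R,\Lambda,\tau>0$, an
integer $k\ge0$, and a finite set $S\subset\Man$ be given. Then there are a time
$t_o$ earlier than $S$ and a family of models such that:
\begin{enumerate}
\item[(i)] Any two members of the family are $R$-equivalent on $t<t_o$.
\item[(ii)] Let $A'$ be any model whose field strength and its covariant
derivatives up to order $k$ are bounded by $\Lambda$ at $S$. Then some member
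of the family has, after a gauge transformation, the same derivatives as $A'$
up to order $k+1$ at $S$.
\end{enumerate}
If the half-space in (i) is replaced by the slab $t_o-\tau<t<t_o$, the members
can be chosen to have compactly supported {\sc Cauchy} data.
}\eq

The idea is to aim a number of short-wave packets at $S$. On its way each
packet crosses a series of parallel wave sheets, exactly one of which rotates
its colour. The sheets have been separated by vacuum throughout the past, so
that their colours can be turned independently without any local trace. They
serve as dials by which the field at $S$ can be set at will.\footnote{The sheets
are the exact waves of \cite{coleman77}. The packets are treated by standard
geometrical optics \cite{rauch12}, with a {\sc Wiener} algebra norm as in
\cite{jmr94}. The parallel transport of colour along light rays is also
exploited, for an inverse problem, in \cite{clop21}.}

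\paragraph{(a) The targets.}
For $0<\delta\le1$ and a solution $A$ near $S$ put
\be
\pi_\delta(A)=\Big(\sum_{n\le k}\delta^nP_nT_n(A;x)\Big)_{x\in S}
\in(W\otimes\lie g)^S .
\ee
By the plane wave lemma, $W$ has a basis $\{w_p\}$ of {\sc Taylor} polynomials
of plane waves. The vectors $w_p\otimes Z_\alpha$ identify
$(W\otimes\lie g)^S$ with $\setR^d$, the coordinates being labelled by
$\iota=(x,p,\alpha)$. There is an $L>0$ such that $|\pi_\delta(A')|_\infty\le L$
for all $A'$ as in (ii) and all $\delta\le1$. By the jet lemma it suffices to
attain, for a single $\delta$, every value of $\pi_\delta$ in $[-L,L]^d$.

Our family will be parametrized by $c\in[-1,1]^d$. For each $\iota$ we use two
packets, labelled $j=(\iota,\pm)$ and numbered $1,\dots,m$, where $m=2d$. Write
$x_j$ and $(X_j,Y_j,Z_j)$ for the event and the triple belonging to $j$, and
put $\varphi_j=\pm\arccos c_\iota$. Assign to $j$ a plane wave (\ref{plane})
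with parameters $\kappa_j,\epsilon_j,\theta_j$ and {\sc Taylor} polynomial
$w'_j$, and define
\be\label{Phi}
\Phi(c)=\Big(L\sum_{j:\,x_j=x}w'_j\otimes
(Z_j\cos\varphi_j-X_j\sin\varphi_j)\Big)_{x\in S}.
\ee
If we took $w'_j=w_p$, the sines would cancel in pairs and $\Phi(c)$ would be
$2Lc$. We rotate these waves slightly, so that still
\be\label{close}
|\Phi(c)-2Lc|_\infty\le L/2\qquad\mbox{for all }c,
\ee
while the directions $\vec n_j$ become distinct from each other and from
$(-1,0,0)$, and the light ray $\gamma_j$ through $x_j$ with tangent $\kappa_j$
contains no other event of $S$.

\paragraph{(b) The sheets.}
Put $v=t+x^1$ and $\zeta=x^2+ix^3$. The function $v$ does not decrease along
future directed causal curves. Each ray $\gamma_j$ can be parametrized by $v$,
and along it $\zeta$ is an affine function of $v$ with slope
$(n_j^2+in_j^3)/(1+n_j^1)$. These slopes are distinct, being the stereographic
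images of the $\vec n_j$.

Let $\ell=2R+2\tau+3$, and let $v_1<\dots<v_m$ be spaced by $\ell$. Take $v_m$
so negative that $v>v_m+1$ on $S$ and that, for each $j$, the $m$ rays trace
out pairwise disjoint segments (possibly points) of the $\zeta$-plane while
$|v-v_j|\le1$. Fix a smooth $f$ supported in $(-1,1)$ with integral $1$.
I claim that there are real harmonic polynomials $H_j(\zeta)$ such that
\be\label{dial}
\omega_j=f(v-v_j)\,H_j(\zeta)\,dv\qquad\mbox{satisfies}\qquad
\int_{\gamma_l}\omega_j=
\begin{cases}1,&l=j,\\0,&l\ne j.\end{cases}
\ee
Indeed, the complement of the $m$ segments is connected. By {\sc Runge}'s
theorem, any real function which is constant on each segment is a uniform limit
there of real parts of complex polynomials. The linear map which takes $H_j$ to
its $m$ integrals thus has dense image in $\setR^m$, and so it is onto.

Now give the sheets the colours
\be\label{colour}
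\Xi_j(c)=-\frac\pi2\,e^{-\varphi_j\ad Y_j}X_j
=-\frac\pi2\,(X_j\cos\varphi_j+Z_j\sin\varphi_j)
\ee
and put $\bar A_c=\sum_j\omega_j\,\Xi_j(c)$. For a potential of the form
$Q(v,\zeta)\,dv$ all commutators drop out of (\ref{ym}), which becomes
$(\partial_2^2+\partial_3^2)Q=0$. Hence $\bar A_c$ is a model. By (\ref{dial}),
its parallel transport along $\gamma_j$ through all the sheets is
$e^{-\ad\Xi_j}$. This is a quarter turn about an axis orthogonal to $Y_j$, and
\be\label{turn}
e^{-\ad\Xi_j(c)}\,Y_j=Z_j\cos\varphi_j-X_j\sin\varphi_j .
\ee

\paragraph{(c) The packets.}
Choose $t_o$ earlier than $S$ and so early that the rays meet the slice $t=t_o$
in distinct points with $v<v_1-\ell$. Around these points take disjoint closed
balls within $v<v_1-\ell$. Make them so small that the tube obtained by moving
the $j$-th ball along $\kappa_j$ contains no event of $S$ except $x_j$. Let $K$
be their union, and let $\chi_j(\vec x)$ be smooth, supported in the $j$-th
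ball, and equal to $1$ at its center. Fix a time $t_1$ later than $S$. None of
these choices depends on $c$ or $\delta$.

We seek a solution $A=\bar A_c+a$ on the strip $t_o\le t\le t_1$. With the
phases $\psi_j=\kappa_j\cdot(x-x_j)/\delta+\theta_j$, prescribe at $t_o$
\be\label{data}
\begin{split}
\vec a&=L\delta^2\sum_j\lambda_j^{-1}
\curl\big(\chi_j\cos\psi_j\;\vec n_j\times\vec\epsilon_j\big)\,Y_j,
\qquad a_0=0,\\
\partial_t\vec a&=L\delta\sum_j
\curl\big(\chi_j\sin\psi_j\;\vec n_j\times\vec\epsilon_j\big)\,Y_j,
\qquad\partial_ta_0=0 .
\end{split}
\ee
These data do not depend on $c$. Near each ball $\bar A_c$ vanishes, and the
data are divergence free and of a single colour. Outside $K$ we have the data
of $\bar A_c$. So the {\sc Gauss} law holds exactly, and
$\Gamma=\bar D^\mu a_\mu$ vanishes at $t_o$. Here bars refer to $\bar A_c$.

Let $a$ evolve according to $D^\mu F_{\mu\nu}+D_\nu\Gamma=0$. Written out, this
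is the semilinear wave equation
\be\label{reduced}
\bar D^\mu\bar D_\mu a_\nu+2[a^\mu,\bar F_{\mu\nu}]
+\big[a^\mu,\;2\bar D_\mu a_\nu-\bar D_\nu a_\mu+[a_\mu,a_\nu]\big]=0 .
\ee
The identity $D^\nu D^\mu F_{\mu\nu}=0$ gives $D^\nu D_\nu\Gamma=0$, and the
component $\nu=0$ together with the {\sc Gauss} law gives $D_0\Gamma=0$ at
$t_o$. Hence $\Gamma=0$, and $\bar A_c+a$ solves (\ref{ym}) for as long as $a$
exists.

\paragraph{(d) The estimate.}
Equation (\ref{reduced}) has the form $\Box a={\cal N}(x,a,\partial a)$, where
$\cal N$ is a polynomial in $(a,\partial a)$ with smooth coefficients and no
constant term. Its solution is supported in the causal future of $K$, which is
compact within the strip. We may therefore cut off the coefficients outside a
fixed compact set. By the standard theory of semilinear hyperbolic equations,
a smooth solution exists locally and continues for as long as $a$ and
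$\partial a$ remain bounded \cite[ch.~6]{rauch12}.

For $u(\vec x)=\int\hat u(\vec\xi)\,e^{i\vec\xi\cdot\vec x}d^3\xi$ define
\be
\|u\|=\int(1+\delta|\vec\xi|)^k\,|\hat u(\vec\xi)|\,d^3\xi ,
\ee
and for functions of time as well put
$\|u\|_*=\|u\|+\sum_{\mu=0}^3\|\partial_\mu u\|$. Norms of components are
summed. We need four elementary facts, in which the constants are independent
of $\delta\le1$.
\begin{enumerate}
\item $\|uu'\|\le\|u\|\,\|u'\|$, since the weight is submultiplicative.
\item $|(\delta\nabla)^\beta u|\le\|u\|$ for spatial derivatives of order
$|\beta|\le k$.
\item $\|u\,e^{i\vec\xi_o\cdot\vec x/\delta}\|\le(1+|\vec\xi_o|)^k
\int(1+|\vec\xi|)^k|\hat u|\,d^3\xi$.
\item On the strip,
$\|u(t)\|_*\le C\big(\|u(t_o)\|_*+\int_{t_o}^t\|\Box u\|\,dt'\big)$.
This is {\sc Duhamel}'s formula for $\hat u$, with
$|\sin(t|\vec\xi|)|/|\vec\xi|\le|t|$.
\end{enumerate}
All bounds below are also uniform in $c$, since the coefficients depend
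smoothly on the angles $\varphi_j\in[-\pi,\pi]$.

Let $b_j$ solve the transport equation $\kappa_j^\mu\bar D_\mu b_j=0$ with
$b_j=L\chi_jY_j$ at $t_o$. It is smooth, independent of $\delta$, and supported
in the $j$-th tube. Our approximate solution is
\be
\tilde a_\nu=\delta\sum_j\epsilon_{j\nu}\,b_j\sin\psi_j .
\ee
By the third fact, $\|\tilde a\|=O(\delta)$ and $\|\tilde a\|_*=O(1)$. As
$\kappa_j$ is null, the transport equation gives
\be
\bar D^\mu\bar D_\mu(\delta\,b_j\sin\psi_j)
=\delta\,(\bar D^\mu\bar D_\mu b_j)\sin\psi_j .
\ee
Each remaining term of (\ref{reduced}) contains an undifferentiated factor $a$
and at most one derivative of $a$. So the residual
$\rho=\Box\tilde a-{\cal N}(x,\tilde a,\partial\tilde a)$ obeys
$\|\rho\|=O(\delta)$.

Put $r=a-\tilde a$. Expanding the curls in (\ref{data}) with
$\vec n_j\times(\vec n_j\times\vec\epsilon_j)=-\vec\epsilon_j$, we see that
their leading terms are those of $\tilde a$ and $\partial_t\tilde a$. At $t_o$
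there remain oscillating terms of amplitude $O(\delta^2)$ in $r$ and
$O(\delta)$ in $\partial_tr$, so that $\|r(t_o)\|_*=O(\delta)$. Further,
\be\label{rem}
\Box r={\cal N}(x,\tilde a+r,\partial\tilde a+\partial r)
-{\cal N}(x,\tilde a,\partial\tilde a)-\rho .
\ee
As long as $\|r\|_*\le1$, the first and the fourth fact yield
\be
\|r(t)\|_*\le C\delta+C\int_{t_o}^t\|r(t')\|_*\,dt' ,
\ee
and {\sc Gronwall}'s inequality gives $\|r\|_*\le C'\delta$. For small $\delta$
the bound $1$ is therefore never reached. The solution, which I now call $a_c$,
exists on the whole strip.

By the second fact we have the pointwise bounds
\be\label{point}
(\delta\partial)^\beta r=O(\delta),\qquad
(\delta\partial)^\beta\partial r=O(\delta),\qquad|\beta|\le k,
\ee
at first for spatial $\beta$. They follow for all $\beta$ by induction on the
number of time derivatives. For this one replaces $\partial_t^2r$ by means of
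(\ref{rem}) and notes that $\tilde a$, $\partial\tilde a$, and $\rho$ keep their
pointwise orders under $\delta\partial$.

For fixed $\delta$ the same estimates apply to $a_c-a_{c'}$. This difference has
vanishing data and a source which tends to zero as $c'\to c$. Hence the
derivatives of $a_c$ up to order $k+1$ depend continuously on $c$.

\paragraph{(e) Every target is attained.}
Near $S$ the background vanishes. By (\ref{point}) we have
$(\delta\partial)^\beta a_c=O(\delta)$ and
$(\delta\partial)^\beta\partial a_c=O(1)$ for $|\beta|\le k$. All commutator
terms in $\delta^nD_{\mu_1}\cdots D_{\mu_n}F$ are thus $O(\delta)$, and at $S$
\be
\delta^nD_{\mu_1}\cdots D_{\mu_n}F
=\sum_jb_j\,(\kappa_j\wedge\epsilon_j)\;
\delta^n\partial_{\mu_1}\cdots\partial_{\mu_n}\cos\psi_j+O(\delta),
\qquad n\le k .
\ee
At $x\in S$ only the packets with $x_j=x$ contribute, and for these $b_j(x)$ is
$L$ times (\ref{turn}). Comparison with (\ref{Phi}) shows that
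\be
\Pi(c):=\pi_\delta(\bar A_c+a_c)=\Phi(c)+O(\delta).
\ee
By (\ref{close}) we can now fix $\delta$ so that $|\Pi(c)-2Lc|_\infty\le L$ for
all $c$. For any $z\in[-L,L]^d$ the continuous map
\be
c\mapsto\frac{z-\big(\Pi(c)-2Lc\big)}{2L}
\ee
then takes $[-1,1]^d$ into itself. By {\sc Brouwer}'s theorem it has a fixed
point, and there $\Pi(c)=z$.

\paragraph{(f) The global models and their past.}
Let $\vec e_1=(1,0,0)$, and choose real $\tilde H_j$ with $H_j+i\tilde H_j$
holomorphic. At $t_o$ the $j$-th sheet has the data
\be
\vec A=f(v-v_j)\,H_j\,\vec e_1\;\Xi_j(c),\qquad
\vec E=-\curl\big(f(v-v_j)\,\tilde H_j\,\vec e_1\big)\,\Xi_j(c).
\ee
If both $H_j$ and $\tilde H_j$ are multiplied by a cutoff function of $\zeta$
which equals $1$ on a large disc, the {\sc Gauss} law continues to hold.
Together with (\ref{data}) we obtain compactly supported data, and hence a
{\em truncated model} in temporal gauge. As the disc grows, these models
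coincide on double cones which exhaust $\Man$. They therefore define a model
$A_c$ with the untruncated data. On the strip it is gauge equivalent to
$\bar A_c+a_c$. With (a) and (e) this proves (ii).

Let $A^K$ be the model in temporal gauge having the packet data (\ref{data})
alone. It does not depend on $c$. For $t\le t_o$ it is supported in the causal
past of $K$, and so in $v\le v_1-\ell$. Its support there is disjoint from the
sheets. Hence $\bar A_c+A^K$ solves (\ref{ym}) for $t\le t_o$, and it is gauge
equivalent there to $A_c$, since it has the same data.

Now let $U$ lie in $t<t_o$ and have diameter at most $R$. On $U$ the function
$v$ varies by less than $2R$, so $U$ meets at most one of the supports of
$A^K,\omega_1,\dots,\omega_m$. On $U$, therefore, $\bar A_c+A^K$ is either
independent of $c$ or equal to a single $\omega_j\,\Xi_j(c)$. By
(\ref{colour}), the values of $\Xi_j(c)$ for different $c$ are conjugate under
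constant elements of $G$. This proves (i).

For the last assertion take the truncated models, with a disc so large that
they coincide with the $A_c$ near $S$. At $t_o$ the set $K$ and the $m$
truncated sheets are separated from each other by more than $2R+2\tau$ in the
coordinate $x^1$. On the slab $t_o-\tau<t<t_o$ their separate evolutions thus
stay more than $R$ apart, and the model is the sum of these. A change of $c$
conjugates each summand by a constant, so $R$-equivalence follows as before.
This completes the proof of the branching theorem. \qed

\subsection{The two steps combined}

We can now finish the proof of the hole theorem. Let $q$ depend on the
derivatives up to order $k+1$ at $S$, and let it be fixed by a deterministic
interpretation of range $R$. Let $A'$ and $A''$ be models whose central field
strengths have the same derivatives up to order $k$ at $S$. We have to show
that $q(A')=q(A'')$.

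If $\lie s=0$, this follows from the jet lemma and the gauge invariance of $q$.
Otherwise apply the branching theorem to the semisimple subgroup $[G,G]$, with
$\Lambda$ large enough for both $A'_{\lie s}$ and $A''_{\lie s}$. Let $A_{c'}$
and $A_{c''}$ be the members which match them at $S$. Gauge transformations
with values in $[G,G]$ leave central potentials unchanged. Hence
\be
q(A')=q(A'_{\lie z}+A_{c'})=q(A'_{\lie z}+A_{c''})
=q(A'_{\lie z}+A''_{\lie s})=q(A'') .
\ee
The first and third equalities hold by (ii) and gauge invariance. The second
holds by (i) and the first step. The fourth holds by the jet lemma and gauge
invariance. \qed

\section{What is left for the relationalist?}

The two steps form a dilemma. If the states of bounded regions are not gauge
invariant, one meets the familiar indeterminism which no measurement reveals.
If they are gauge invariant, one and the same past is compatible with a
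vanishing field strength at a later event, and also with every other admissible
value up to a bound as large as we please. Determinism can then be saved only
by denying that there is any local fact about the non-Abelian field, even its
energy density. The free {\sc Maxwell} field, for which the retreat to local
invariants succeeds, is precisely the exception.

The scope of the result should be kept in mind. It concerns classical fields on
{\sc Minkowski} spacetime, with the events held fixed. In the presence of
matter the first step holds verbatim. The second applies to the matter free
models of any theory which admits them, such as classical chromodynamics. I have
not classified the quantities built from matter fields, so the second step says
nothing about the {\sc Dirac-Maxwell} theory.

Further, the sheets carry infinite energy. If only models of finite energy are
admitted, the truncated models give the same classification, provided that
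determinism is required from slabs of some fixed finite duration, however long.
For finite energy together with an infinite past I have shown less, namely by
(\ref{example}) that the Lagrangian density cannot be fixed.

There are two ways out. One may discard models. Imposing a gauge condition as
an additional law can block the first step, at the price of local facts which
are not gauge invariant. Forbidding local symmetries, as one does by requiring a
nowhere vanishing matter field in electrodynamics, would block the construction
of the second step, at the price of declaring empty regions impossible.

Or one may admit basic facts of unbounded range. By the evolution theorem, two
models which are related by a {\em single} gauge transformation on the whole
past are so related everywhere. Determinism is thus available to the
relationalist who accepts the joint holonomies of arbitrarily large loops. It is
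equally available to the bundle realist who identifies isomorphic models but
takes it as a further fact how the fibers over overlapping regions are matched.
Hence the hole argument does not by itself decide between relations and
bundles. What it demands of both sides is structure which is not fixed by the
intrinsic states of regions of any bounded size.

\end{document}
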